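\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bO}{\mathbf O}
\newcommand{\br}{\mathbf r}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\PEnd}{\mathcal{PE}nd}
\newcommand{\HLV}{\mathrm{HLV}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
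\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\vol}{vol}

\title[Character varieties and Macdonald operators]{Poincar\'e polynomials of character varieties, Haar measures and Macdonald operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mellit's theorem that the Poincar\'e polynomials of character varieties with generic semisimple local monodromies are given by the formula of Hausel, Letellier and Rodriguez-Villegas. Bundles with a nilpotent endomorphism are counted by integrating over the adelic centralizer of a nilpotent matrix, and the Macdonald polynomials appear as Euler factors. The part of the count that was previously found from residues of Eisenstein series is not computed at all. A Riemann--Roch estimate shows that it is holomorphic, and Macdonald's difference operators show that a holomorphic factor does not affect the answer.
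\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The formula}
Remove $k$ points from a compact Riemann surface $\Sigma$ of genus $g$, and attach to them generic semisimple conjugacy classes $C_1,\ldots,C_k\subset\GL_n(\BC)$, whose eigenvalues have multiplicities $\br=(r_{i,j})$. The local systems with these local monodromies are parametrized by the character variety $\CM$. It is smooth, and unless it is empty its dimension is
\begin{equation}\label{eq:delta}
\delta=(2g-2+k)n^2-\sum_{i,j}r_{i,j}^2+2.
\end{equation}

Hausel, Letellier and Rodriguez-Villegas \cite{HLV} built a function $\BH_\br(q,t,\sigma_1,\ldots,\sigma_g)$ out of Macdonald polynomials and conjectured that it encodes the mixed Hodge numbers of $\CM$. For the Betti numbers their prediction is
\begin{equation}\label{eq:main}
\sum_i(-1)^iq^{i/2}\dim H^i(\CM,\BC)=q^{\delta/2}\,\BH_\br(q^{-1},1,q^{-1/2},\ldots,q^{-1/2}).
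\end{equation}
This was proved by Mellit \cite{MelP}. Here we give a simpler proof, valid for all $g$, $k$, $n$ and all generic classes (Theorem \ref{thm:main}).

\subsection{The known proof}
Mellit's proof counts bundles with a nilpotent endomorphism over a finite field. It rests on four pieces of work.
\begin{enumerate}
\item Schiffmann \cite{Sch} carried out the count without marked points. His answer involves iterated residues of a sum over a symmetric group, and it comes from Harder's theory of Eisenstein series \cite{Har}.
\item In \cite{MelN} this answer is transformed combinatorially and compared with the conjectured series.
\item In \cite{MelP} each marked point is shown to contribute a Macdonald polynomial. This uses normal forms of nilpotent matrices over power series and modifications of bundles.
\item The Hall algebra argument of Mozgovoy and Schiffmann \cite{MS} is extended in \cite{MelP} to parabolic Higgs sheaves, and non-abelian Hodge theory leads from there to $\CM$.
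\end{enumerate}
Fedorov, A.~Soibelman and Y.~Soibelman \cite{FSS} later obtained motivic versions of the counts in (3) and (4), for connections as well as for Higgs bundles. Their formulas still contain Schiffmann's residues. We know of no written proof of \eqref{eq:main} that avoids (1) and (2).

None of the results (1)--(4) is used below. We rely on classical facts about Macdonald polynomials, on Siegel's mass formula, on Deligne's theory of weights, and on two further theorems. One says that the explicit rational function $\BH_\br$ is a polynomial (Theorem \ref{thm:polynomial}). This is what gives a meaning to the substitution $t=1$ in \eqref{eq:main}, and it is an input to \cite{MelP} as well. The other says that the moduli space of connections is analytically isomorphic to $\CM$ and has pure cohomology (Theorem \ref{thm:deRham}). It takes the place of the corresponding facts about Higgs bundles quoted in \cite{MelP}.

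\subsection{Plan of the paper}
Sections \ref{sec:sym} and \ref{sec:par} collect standard material on symmetric functions and parabolic bundles. In Sections \ref{sec:lattices} and \ref{sec:count} we count bundles with a nilpotent endomorphism. The result, Theorem \ref{thm:count}, contains the factorization theorem of \cite{MelP} in its full generality. In Section \ref{sec:indec} we deduce that $\BH_\br(q,1,\sigma)$ is the number of absolutely indecomposable parabolic bundles. Section \ref{sec:char} turns this number into Betti numbers.

\subsection{Main ideas}
A bundle with a nilpotent endomorphism of generic type $\lambda$ is a family of lattices stable under one fixed matrix, taken modulo the centralizer $Z$ of that matrix. This adelic point of view goes back to Chaudouard and Laumon \cite{CL}. With Haar measure on $Z$ the count becomes at once an Euler product times one global integral. We identify the Euler factor by Mellit's device of testing on $\BP^1$ with two marked points. The same factor occurs at the unmarked points, so this also produces Schiffmann's product of zeta values.

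The global integral is a generating function for the probability that a random flagged bundle has no subsheaf of positive degree. It is the hard part of (1) and (2), and our main point is that its value is not needed. An insight of \cite{MelN} is that the answer survives when the $\lambda$-th term of the series is multiplied by a sufficiently regular function of the numbers $t^{\lambda_i'}$. There the regularity is read off from Schiffmann's formula. We obtain it directly from the inequality $h^0\geq\chi$. To see that such a factor is harmless, we note that the numbers $t^{\lambda_i'}$ make up the spectrum of Macdonald's difference operators, so the factor can be inserted by applying these operators. Borodin and Corwin \cite{BC} compute averages over Macdonald measures in the same way.

Finally, we use connections instead of Higgs bundles. For generic residues a parabolic bundle carries a connection exactly when it is indecomposable, so no wall-crossing is required. This follows the argument of Crawley-Boevey and Van den Bergh \cite{CBV} for quivers. Versions for parabolic bundles appear in \cite{CB,Let,DGT,FSS}.

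\section{Symmetric functions}\label{sec:sym}

\subsection{Macdonald polynomials}
For a partition $\lambda$ we write $\lambda'$ for its conjugate and $m_i=\lambda_i'-\lambda_{i+1}'$ for the number of parts equal to $i$. The dominance order is $\succeq$. In a product over the cells of $\lambda$, the letters $a$ and $l$ denote the arm and leg lengths. Put
\[
N_\lambda(u)=\prod_{\square\in\lambda}(q^a-ut^{l+1})(q^{a+1}-u^{-1}t^l).
\]
Square brackets denote plethystic substitution, and $\Exp[X]=\exp\sum_{m\geq1}p_m[X]/m$.

We recall some facts from \cite{Mac,GH,HHL}. The modified Macdonald polynomials are related to the polynomials $P_\mu$ of \cite[Chapter VI]{Mac} by
\begin{equation}\label{eq:HP}
\tilde H_\lambda[(q-1)X;q,t]=P_{\lambda'}[X;t,q^{-1}]\prod_{\square\in\lambda}(q^{a+1}-t^l).
\end{equation}
Their coefficients are polynomials in $q$ and $t$. They satisfy $\tilde H_\lambda[1;q,t]=1$ and the Cauchy identity
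\begin{equation}\label{eq:cauchy}
\Exp\left[\frac{XY}{(q-1)(1-t)}\right]=\sum_\lambda\frac{\tilde H_\lambda[X;q,t]\,\tilde H_\lambda[Y;q,t]}{N_\lambda(1)}.
\end{equation}
The $P_\mu$ are unitriangular in the monomial basis. So by \eqref{eq:HP} the Hall--Littlewood polynomials $H_\nu[X;q]=\tilde H_\nu[X;q,0]$ form a basis for every $q>1$, and
\begin{equation}\label{eq:triangular}
\frac{\tilde H_\lambda[X;q,t]}{\prod_{\square:\,l>0}(1-q^{-a-1}t^l)}\in H_\lambda+\operatorname{span}\{H_\nu:\nu\succ\lambda\}.
\end{equation}

A \emph{flag} in a vector space is a chain $0=V_0\subset V_1\subset\cdots$ that reaches the whole space, with repetitions allowed. Its \emph{jumps} are $r_j=\dim V_j/V_{j-1}$. A nilpotent matrix $\theta$ has \emph{type} $\nu$ if $\dim\Ker\theta^j=\nu_1+\cdots+\nu_j$ for all $j$. For such a matrix over $\BF_q$, Hall's theorem \cite[III.3--4]{Mac} gives
\begin{equation}\label{eq:flags}
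H_\nu[X;q]=\sum_{\theta\text{-stable flags}}x_1^{r_1}x_2^{r_2}\cdots.
\end{equation}

\subsection{Difference operators}
For $I\subset\{1,\ldots,n\}$ let $T_I$ be the substitution $u_i\mapsto tu_i$ for $i\in I$. With the parameters of \eqref{eq:HP}, Macdonald's operators on symmetric polynomials in $u_1,\ldots,u_n$ are
\begin{equation}\label{eq:D}
D_r=q^{-\binom r2}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{q^{-1}u_i-u_j}{u_i-u_j}\;T_I\qquad(1\leq r\leq n).
\end{equation}
Let $\lambda_1\leq n$. By \cite[VI.3--4]{Mac}, the polynomial $P_{\lambda'}(u;t,q^{-1})$ is an eigenvector of $D_r$. The eigenvalue is the $r$-th elementary symmetric polynomial in
\begin{equation}\label{eq:z}
z_i(\lambda)=q^{i-n}t^{\lambda_i'}\qquad(1\leq i\leq n).
\end{equation}

\subsection{The generating function}
Let $k\geq1$. Take alphabets $X_i=(x_{i,1},x_{i,2},\ldots)$ for $1\leq i\leq k$ and variables $\sigma=(\sigma_1,\ldots,\sigma_g)$. Set
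\[
\Omega^\HLV=\sum_\lambda\Omega_\lambda^\HLV\prod_{i=1}^k\tilde H_\lambda[X_i;q,t],\qquad
\Omega_\lambda^\HLV=\frac{\prod_{i=1}^gN_\lambda(\sigma_i^{-1})}{N_\lambda(1)}.
\]
Define $\BH$ by $\Omega^\HLV=\Exp\bigl[\BH/((q-1)(1-t))\bigr]$, that is,
\begin{equation}\label{eq:logHLV}
\log\Omega^\HLV=\sum_{m\geq1}\frac{\BH(x^m;q^m,t^m,\sigma^m)}{m(q^m-1)(1-t^m)}.
\end{equation}
Let $\BH_\br(q,t,\sigma)$ be the coefficient of $x^\br=\prod x_{i,j}^{r_{i,j}}$ in $\BH$. Equivalently, it is the Hall scalar product of $\BH$ with $\prod h_{r_{i,j}}[X_i]$.

\begin{thm}[\cite{MelI}]\label{thm:polynomial}
Each $\BH_\br$ belongs to $\BZ[q,t,\sigma_1^{\pm1},\ldots,\sigma_g^{\pm1}]$.
\end{thm}

The assumption $k\geq1$ costs nothing. A marked point with trivial monodromy changes neither $\CM$ nor $\delta$, and it does not change $\BH_\br$ because $\tilde H_\lambda[1;q,t]=1$.

\section{Parabolic bundles}\label{sec:par}

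\subsection{Boundedness}
Let $\Sigma$ be a smooth projective geometrically connected curve of genus $g$ over a field, with canonical bundle $\omega$. Let $S=s_1+\cdots+s_k$ be a sum of distinct rational points. A \emph{parabolic bundle} is a vector bundle $E$ with a flag in each fiber $E(s_i)$. The jumps of these flags form an array $\br(E)=(r_{i,j})$. Morphisms are required to preserve the flags, and subbundles and quotient bundles carry the induced flags. We will often use the fact that any two flags in a vector space are split by a common basis.

Put $\kappa=\max(0,2g-2+k)$. Call $E$ \emph{balanced} if the Harder--Narasimhan slopes of the underlying vector bundle differ by at most $\kappa\operatorname{rank}E$. This is an open condition, and the balanced bundles of given rank and degree form a bounded family.

\begin{lem}\label{lem:balanced}
If a parabolic bundle $E$ is not balanced, then it has a subbundle $E'\neq0,E$ with $\Hom(E',(E/E')\otimes\omega(S))=0$, and it is decomposable.
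\end{lem}
\begin{proof}
Two consecutive slopes differ by more than $\kappa\geq\deg\omega(S)$. Take for $E'$ the step of the filtration between them. By the fact about two flags, $E\to E/E'$ has flag-preserving sections locally. They form a torsor under a sheaf that contains $\mathcal Hom(E/E',E')(-S)$ with torsion quotient. By Serre duality the latter sheaf has no $H^1$. Hence the former has none, and there is a global section.
\end{proof}

\subsection{Indecomposables and nilpotent endomorphisms}
Now let the field be $\BF_q$. The zeta function of $\Sigma$ is
\[
\zeta(z)=\frac{\prod_{i=1}^g(1-\sigma_iz)(1-q\sigma_i^{-1}z)}{(1-z)(1-qz)},\qquad|\sigma_i|=q^{1/2}.
\]
The curve $\Sigma_m=\Sigma\otimes\BF_{q^m}$ has parameters $q^m$ and $\sigma^m$.

Call a bundle \emph{nonpositive} if it has no subsheaf of positive degree. This property passes to subsheaves and extensions, and is unaffected by extending the field. Put $w(E)=x^{\br(E)}t^{-\deg E}$ and
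\[
\Omega_\Sigma=\sum_E\frac{|\{\theta\in\End E\text{ nilpotent}\}|}{|\Aut E|}\,w(E),\qquad
A_\Sigma(x,t)=\sum_{E\text{ abs.\ indec.}}w(E).
\]
Both sums run over isomorphism classes of nonpositive parabolic bundles, the second only over the absolutely indecomposable ones.

Let $A_{\br,d}$ be the number of all absolutely indecomposable parabolic bundles with jumps $\br$ and degree $d$, and let $n$ be their rank. Twisting by $\CO(s_1)$ gives $A_{\br,d}=A_{\br,d+n}$. By Lemma \ref{lem:balanced} this number is finite, and for $d\ll0$ the bundles counted are all nonpositive. So the coefficient of $x^\br$ in $A_\Sigma$ is
\begin{equation}\label{eq:periodic}
\frac{1}{1-t^n}\sum_{d=0}^{n-1}A_{\br,-d}\,t^d+\text{a polynomial in $t$}.
\end{equation}

The next identity is standard; compare \cite{Sch}.

\begin{prop}\label{prop:KS}
We have $\displaystyle\log\Omega_\Sigma=\sum_{m\geq1}\frac{A_{\Sigma_m}(x^m,t^m)}{m(q^m-1)}$.
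\end{prop}
\begin{proof}
Write $E=\bigoplus E_i^{\oplus n_i}$ with distinct indecomposable $E_i$. Modulo its radical, $\End E$ is the product of the algebras of $n_i\times n_i$ matrices over the residue fields of the rings $\End E_i$. Nilpotence and invertibility can both be tested in this quotient. So $\Omega_\Sigma$ is a product over the indecomposables. There are $b^{n^2-n}$ nilpotent $n\times n$ matrices over $\BF_b$ \cite{FH}. Hence an indecomposable of weight $w$ whose residue field has $b=q^e$ elements contributes
\[
\sum_{n\geq0}\frac{b^{n^2-n}w^n}{|\GL_n(\BF_b)|}=\prod_{i\geq1}\frac1{1-b^{-i}w}=\exp\sum_{j\geq1}\frac{w^j}{j(q^{ej}-1)}.
\]
Automorphism groups are connected, so Lang's theorem applies. It identifies such an indecomposable with a Frobenius orbit of $e$ indecomposables $E'$ over $\overline\BF_q$, and $w=w(E')^e$. Thus each $E'$ contributes $w(E')^m/(m(q^m-1))$ to $\log\Omega_\Sigma$ for every multiple $m$ of $e$. These are exactly the $m$ for which $E'$ is defined over $\BF_{q^m}$.
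\end{proof}

\begin{cor}\label{cor:P1}
For $\BP^1$ with two marked points, $\Omega_{\BP^1}=\Exp\left[\frac{X_1X_2}{(q-1)(1-t)}\right]$.
\end{cor}
\begin{proof}
Here $\kappa=0$, so an indecomposable parabolic bundle has underlying bundle $\CO(d)\otimes\BF_q^n$. A basis of $\BF_q^n$ that splits both flags shows that $n=1$. Hence $A_{\BP^1}=X_1X_2/(1-t)$ over every finite field.
\end{proof}

\section{Lattices over the power series ring}\label{sec:lattices}

\subsection{The centralizer}\label{ssec:Z}
Fix a partition $\lambda$, and let $I$ be the set of its parts. Let $\eta$ be a nilpotent Jordan matrix of type $\lambda$ acting on $V=\BF_q^{|\lambda|}$. Let $\mathfrak z$ be the algebra of matrices commuting with $\eta$, and let $Z$ be its algebraic group of units.

The space $W=\Ker\eta$ is filtered by the subspaces $W\cap\eta^{j-1}V$, which have dimensions $\lambda_j$. For $i\in I$ let $W_i$ be the one of dimension $i$. Let $Q\subset\GL(W)$ be the stabilizer of all the $W_i$. The usual description of $\mathfrak z$ by Jordan chains gives
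\[
Z=M\ltimes U,\qquad M=\prod_j\GL_{\lambda_j-\lambda_{j+1}},\qquad\dim Z=\sum_j\lambda_j^2=\sum_{\square\in\lambda}(2a+1),
\]
where $U=1+\operatorname{rad}\mathfrak z$. It also shows that restriction to $W$ maps $M$ isomorphically onto a Levi subgroup of $Q$, and maps $\operatorname{rad}\mathfrak z$ onto the Lie algebra of the unipotent radical. So $Z\to Q$ is surjective on points with values in any $\BF_q$-algebra.

The group $Z$ is unimodular. Indeed, it preserves the symplectic form $\Tr(\eta[x,y])$ on $\mathfrak{gl}(V)/\mathfrak z$. So it acts with determinant $1$ on this quotient, and therefore on $\mathfrak z$.

\subsection{The local factor}
Let $\bO=\BF_q[[z]]$ and $\bF=\BF_q((z))$. A \emph{lattice} will mean an $\eta$-stable free $\bO$-submodule of full rank in $V\otimes\bF$. The \emph{standard} lattice is $V\otimes\bO$. For a lattice $L$, let $\type L$ be the type of $\eta$ on $L/zL$. For each $j\geq1$ the map $\eta^{j-1}$ induces an injection with finite cokernel
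\begin{equation}\label{eq:graded}
(L\cap\Ker\eta^j)/(L\cap\Ker\eta^{j-1})\hookrightarrow L\cap(W_{\lambda_j}\otimes\bF).
\end{equation}
The \emph{defect} $\dft L$ is the sum of the lengths of these cokernels. Type and defect are constant on $Z(\bF)$-orbits. The standard lattice has type $\lambda$ and defect $0$.

\begin{lem}\label{lem:lattices}
Every $Z(\bF)$-orbit contains a lattice that meets $W\otimes\bF$ in $W\otimes\bO$. A lattice $L$ outside the orbit of the standard lattice has $\type L\succ\lambda$ and $\dft L>0$.
\end{lem}
\begin{proof}
The first claim follows from the surjectivity of $Z(\bF)\to Q(\bF)$ and the Iwasawa decomposition.

The rank of $\eta^j$ can only drop modulo $z$, so $\type L\succeq\lambda$. If equality holds, then every $\eta^{j-1}L$ is saturated in $L$. It therefore contains the target of \eqref{eq:graded}, and $\dft L=0$.

Suppose that $\dft L=0$, and choose a basis of $L\cap(W\otimes\bF)$ adapted to the subspaces $W_i$. For each basis vector take the largest $j$ such that it lies in $W_{\lambda_j}\otimes\bF$. Write it as $\eta^{j-1}y$ with $y\in L$. The chains $y,\eta y,\ldots,\eta^{j-1}y$ induce a basis of each source in \eqref{eq:graded}. So they form a Jordan basis of $L$, and $L$ lies in the standard orbit.
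\end{proof}

Normalize the Haar measure on $Z(\bF)$ by $\vol Z(\bO)=1$. The stabilizer $Z_L$ of a lattice is compact and open. Define, as a sum over $Z(\bF)$-orbits,
\[
C_\lambda[X;q,t]=\sum_L\frac{t^{\dft L}}{\vol Z_L}\,H_{\type L}[X;q].
\]
The coefficients of this series are sums of nonnegative numbers. We will see in a moment that they are finite. By Lemma \ref{lem:lattices},
\begin{equation}\label{eq:Ctriangular}
C_\lambda\in H_\lambda+\operatorname{span}\{H_\nu:\nu\succ\lambda\},\qquad C_\lambda[1;q,0]=1.
\end{equation}

\section{Counting bundles with a nilpotent endomorphism}\label{sec:count}

\subsection{Random bundles}
The \emph{mass} of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes. If the mass is finite, a \emph{random} object is one chosen with probability proportional to $1/|\Aut|$. By Siegel's formula \cite{HN,DR}, the vector bundles on $\Sigma$ of rank $r$ and any fixed degree have mass
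\begin{equation}\label{eq:siegel}
\beta_r=q^{(g-1)r^2}\prod_{a=0}^{r-1}\zeta^*(q^{-a-1}).
\end{equation}
Here $\zeta^*$ means $\zeta$, except that $\zeta^*(q^{-1})$ is the value of $(1-qz)\zeta(z)$ at $z=q^{-1}$.

Let $I$ be a finite set of positive integers and let $d\in\BZ^I$. An \emph{$(I,d)$-chain} is a vector bundle $K$ of rank $\max I$ with nested subbundles $K_i$ of rank $i$ and degree $-d_i$, for $i\in I$. The extensions of a bundle $B''$ by a bundle $B'$ have mass $q^{-\chi(B'',B')}$, which depends only on ranks and degrees. Hence the $(I,d)$-chains have finite mass. For the same reason, the successive quotients of a random chain are random bundles, and its initial segments are random chains.

A \emph{truncation} is a class $\tau$ of vector bundles that is closed under subsheaves and extensions, and has finitely many members of given rank and of degree above a given bound. The nonpositive bundles are an example. Let $p_I(d)$ be the probability that $K\in\tau$ for a random $(I,d)$-chain, and put $p_\varnothing=1$.

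In this section the marked points may be closed points of any degree. For a closed point $v$ write $q_v=q^{\deg v}$ and $t_v=t^{\deg v}$. Consider the pairs $(E,\theta)$, where $E\in\tau$ is a vector bundle and $\theta$ is a nilpotent endomorphism of type $\lambda$ at the generic point. Put
\[
\Omega^\tau_{\lambda,S}=\sum_{(E,\theta)}\frac{t^{-\deg E}}{|\Aut(E,\theta)|}\prod_{i=1}^kH_{\type\theta(s_i)}[X_i;q_{s_i}].
\]
For nonpositive bundles and rational marked points, \eqref{eq:flags} gives $\Omega_\Sigma=\sum_\lambda\Omega^\tau_{\lambda,S}$.

\begin{thm}\label{thm:count}
Let $I$ be the set of parts of $\lambda$. Then
\[
\Omega^\tau_{\lambda,S}=J_\lambda(t)\,G_\lambda(t)\prod_{i=1}^k\tilde H_\lambda[X_i;q_{s_i},t_{s_i}],
\]
where
\[
J_\lambda(t)=\prod_{\square\in\lambda}q^{(g-1)(2a+1)}\zeta^*(q^{-a-1}t^l),\qquad
G_\lambda(t)=\sum_{d\in\BZ^I}p_I(d)\,t^{\sum_im_id_i}.
\]
\end{thm}

The proof occupies the next two subsections.

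\subsection{The Euler product}
Let $F$ be the function field of $\Sigma$, let $\BA$ be its ring of adeles, and let $\CO_v$ be the completed local rings. Give $Z(\BA)$ the product of the local Haar measures.

A pair $(E,\theta)$, together with an isomorphism of its generic fiber with $(V\otimes F,\eta)$, is the same thing as a family of lattices $L=(L_v)$ that is standard for almost all $v$. So the groupoid of pairs is the quotient of the set of such families by $Z(F)$. We sort the families into $Z(\BA)$-orbits. An orbit amounts to a choice of a local orbit at every $v$, almost always the standard one. We represent it by lattices $L_v$ as in the first claim of Lemma \ref{lem:lattices}. For any nonnegative function $\varphi$ of pairs, the contribution of this orbit to $\sum\varphi/|\Aut|$ is
\[
\frac1{\prod_v\vol Z_{L_v}}\int_{Z(F)\backslash Z(\BA)}\varphi(hL)\,dh.
\]

Let $(E,\theta)$ be the pair given by $hL$. Its kernel is the bundle $K(h)$ defined by the modules $h_v(W\otimes\CO_v)$. The subspaces $W_i$ cut out subbundles $K_i(h)$, whose degrees we denote by $-d_i(h)$. This chain does not depend on $L$. By \eqref{eq:graded}, the bundle $E$ is an iterated extension of full rank subsheaves of the $K_{\lambda_j}(h)$. Therefore $E\in\tau$ if and only if $K(h)\in\tau$, and
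\[
-\deg E=\sum_{i\in I}m_id_i(h)+\sum_v\deg v\cdot\dft L_v.
\]
Moreover $\type\theta(v)=\type L_v$. Put $X_v=X_i$ for $v=s_i$, and $X_v=1$ for unmarked $v$. Summing over the orbits gives
\[
\Omega^\tau_{\lambda,S}=\int_{Z(F)\backslash Z(\BA)}\mathbf 1_\tau(K(h))\,t^{\sum m_id_i(h)}\,dh\;\prod_vC_\lambda[X_v;q_v,t_v].
\]

The map $h\mapsto d(h)$ is a surjective homomorphism $Z(\BA)\to\BZ^I$ that vanishes on $Z(F)$. Since $Z$ is unimodular, its fibers in $Z(F)\backslash Z(\BA)$ all have the same volume $\beta_\lambda$. We compute it for $d=0$ from $Z=M\ltimes U$; in degree zero, conjugation by $M(\BA)$ preserves the measure on $U(\BA)$. The group $U$ is an iterated extension of additive groups, and $\vol(F\backslash\BA)=q^{g-1}$. Hence
\begin{equation}\label{eq:volume}
\beta_\lambda=q^{(g-1)\dim U}\prod_j\beta_{\lambda_j-\lambda_{j+1}}=q^{(g-1)\dim Z}\prod_{\square:\,l=0}\zeta^*(q^{-a-1}).
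\end{equation}

The map $Z(\BA)\to Q(\BA)$ is surjective. So the normalized measure on the fiber over $d$ is carried to the probability measure on the degree $d$ part of $Q(F)\backslash Q(\BA)$ that is invariant under right translations of degree zero. The $(I,d)$-chains are the quotient of this space by $\prod_vQ(\CO_v)$, and the invariant measure gives each of them a weight proportional to $1/|\Aut|$. Thus $K_\bullet(h)$ is a random chain, and
\begin{equation}\label{eq:euler}
\Omega^\tau_{\lambda,S}=\beta_\lambda\,G_\lambda(t)\prod_vC_\lambda[X_v;q_v,t_v].
\end{equation}
All terms were nonnegative, so the rearrangements are justified. For nonpositive bundles the left side has finite coefficients, and $p_I(0)>0$ because of the trivial bundle. Hence the coefficients of $C_\lambda$ are finite.

\subsection{Identification of the local factor}
We argue as in \cite{MelP}. Apply \eqref{eq:euler} to nonpositive bundles on $\BP^1$ with two rational marked points. By Corollary \ref{cor:P1} there are $b_\lambda\in\BR[[t]]$ such that
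\[
\Exp\left[\frac{XY}{(q-1)(1-t)}\right]=\sum_\lambda b_\lambda\,C_\lambda[X;q,t]\,C_\lambda[Y;q,t].
\]
In each degree, consider the matrix of coefficients of the left side in the basis $H_\mu[X]H_\nu[Y]$. By \eqref{eq:Ctriangular}, the identity above factors it into a lower unitriangular, a diagonal and an upper unitriangular matrix over $\BR((t))$. Equations \eqref{eq:cauchy} and \eqref{eq:triangular} give a second such factorization, and they show that the matrix is invertible. An invertible matrix has at most one factorization of this kind. Therefore
\begin{equation}\label{eq:local}
C_\lambda[X;q,t]=\frac{\tilde H_\lambda[X;q,t]}{\prod_{\square:\,l>0}(1-q^{-a-1}t^l)}
\end{equation}
for every prime power $q$.

Substitute this in \eqref{eq:euler}. The numerators equal $1$ at the unmarked points. The denominators, taken over all $v$, contribute $\prod_{l>0}\zeta(q^{-a-1}t^l)$, and together with \eqref{eq:volume} this is $J_\lambda$. Theorem \ref{thm:count} is proved.\qed

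\begin{rem}
The numbers $\dft L$ and $1/\vol Z_L$ are the degree and the weight of a nilpotent matrix in the sense of \cite{MelP}. So \eqref{eq:local} is Mellit's weighted count on the affine Springer fiber.
\end{rem}

\section{From nilpotent endomorphisms to indecomposable bundles}\label{sec:indec}

From now on $\tau$ is the class of nonpositive bundles and the marked points are rational. In $\Omega^\HLV$ we give $q$ and $\sigma$ the numerical values attached to $\Sigma$.

\subsection{Line subbundles of a random bundle}
Harder \cite{Har} showed that all bundles of given rank and degree have asymptotically the same number of very negative flags. We need only the following elementary version for line subbundles. The symbol $\BE$ denotes expectation.

\begin{lem}\label{lem:random}
Let $B$ be a random bundle of rank $r\geq2$ and fixed degree. Let $\ell_e$ be the number of its line subbundles of degree $e$, and put $\chi=\deg B-re+r(1-g)$. Then
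\[
\BE\left|\frac{\ell_e}{\BE\ell_e}-1\right|\leq2\,\zeta(q^{-r})\,\zeta(q^{-2r/3})\,q^{-\chi/3}.
\]
\end{lem}
\begin{proof}
For a line subbundle $L$ of degree $e$ we have $\chi(L,B)=\chi$ and $-\chi(B/L,L)=\chi+(2r-1)(g-1)$. Counting extensions and using \eqref{eq:siegel}, we find
\[
\BE\ell_e=\frac{\beta_1\beta_{r-1}}{\beta_r}\,q^{\chi+(2r-1)(g-1)}=\frac{\beta_1q^\chi}{\zeta(q^{-r})}.
\]
Let $n_e$ be the number of all subsheaves of $B$ of rank one and degree $e$. Such a subsheaf is given by its saturation and an effective divisor. So $n_e=\sum_{j\geq0}c_j\ell_{e+j}$, where $\zeta(z)=\sum c_jz^j$. It follows that $\BE n_e=\beta_1q^\chi$. On the other hand, Riemann--Roch gives, for every $B$,
\[
n_e=\sum_{L\in\operatorname{Pic}^e}\frac{|\Hom(L,B)|-1}{q-1}\geq\beta_1(q^\chi-1).
\]
Thus $n_e$ never falls below its mean by more than $\beta_1\min(1,q^\chi)$, which is at most $\beta_1q^{2\chi/3}$. The deviations above and below the mean have equal expectations, so $\BE|n_e-\BE n_e|\leq2\beta_1q^{2\chi/3}$.

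Finally, $\ell_e=\sum_jc_j'n_{e+j}$ where $1/\zeta(z)=\sum c_j'z^j$, and the Euler product for $\zeta$ shows that $|c_j'|\leq c_j$. Since $2r/3>1$, we get
\[
\BE|\ell_e-\BE\ell_e|\leq2\beta_1\sum_jc_jq^{2(\chi-rj)/3}=2\beta_1\zeta(q^{-2r/3})\,q^{2\chi/3}.\qedhere
\]
\end{proof}

\subsection{The correction factor is holomorphic}

\begin{prop}\label{prop:holomorphic}
For every $n$ there is a function $f(y_1,\ldots,y_n)$, holomorphic near the closed unit polydisc, such that
\[
J_\lambda(t)\,G_\lambda(t)=\Omega_\lambda^\HLV\,f(t^{m_1},\ldots,t^{m_n})\qquad\text{whenever }|\lambda|\leq n.
\]
\end{prop}
\begin{proof}
We first examine what happens when one member of a chain is forgotten. Put $K_0=0$ and $d_0=0$. Let $j\in I\subset\{1,\ldots,n\}$ with $j-1\in I\cup\{0\}$. Then $K_j/K_{j-1}$ is a line bundle of degree $e_j=d_{j-1}-d_j$. Note that $p_{I\setminus j}(d)$ does not involve $d_j$.
\begin{enumerate}
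\item[(a)] If $j=\max I$ and $e_j\leq0$, then $p_I(d)=p_{I\setminus j}(d)$. Indeed, $K_j$ is then nonpositive if and only if $K_{j-1}$ is.
\item[(b)] Suppose that $j$ is followed in $I$ by $j'$. Let $\gamma$ be the slope of $K_{j'}/K_j$ minus $e_j$. Then $p_I(d)-p_{I\setminus j}(d)=O(q^{-\gamma/3})$, with a constant that depends only on $\Sigma$ and $n$. Indeed, the choices of $K_j$ are the line subbundles of degree $e_j$ in $B=K_{j'}/K_{j-1}$. So forgetting $K_j$ gives a distribution with density $\ell_{e_j}/\BE\ell_{e_j}$ relative to that of a random chain. For $\gamma\geq0$ we apply Lemma \ref{lem:random}, in which $\chi=(r-1)\gamma+r(1-g)$. For $\gamma<0$ the bound is trivial.
\end{enumerate}

Let $p=p_{\{1,\ldots,n\}}$. It vanishes unless all $d_i\geq0$. Define a power series
\[
G(y)=\prod_{i=1}^n(1-y_i)\sum_dp(d)\,y^d=\sum_dc(d)\,y^d,
\]
so that
\[
c(d)=\sum_{\epsilon\in\{0,1\}^n}(-1)^{|\epsilon|}p(d-\epsilon).
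\]
We claim that $c(d)=O(q^{-N/(3n^2)})$, where $N=\max d_i>0$. If $e_n<0$, then by (a) the terms that differ only in $\epsilon_n$ cancel, and $c(d)=0$. Suppose that $e_n\geq0$. Since $d_i=-(e_1+\cdots+e_i)$, some $e_i$ is at most $-N/n$. Hence $e_{j+1}-e_j\geq N/n^2$ for some $j<n$. Replacing $d$ by $d-\epsilon$ changes this difference by at most $2$. The claim now follows from (b), by pairing the terms that differ only in $\epsilon_j$. So $G$ is holomorphic near the closed unit polydisc.

Let $I$ be the set of parts of $\lambda$. In the identity $p(d)=\sum_{d'\leq d}c(d')$, send the $d_j$ with $j\notin I$ to $+\infty$ one at a time, in decreasing order of $j$. At each step (a) or (b) applies. We conclude that $p_I(d)$ is the sum of the $c(d')$ with $d_i'\leq d_i$ for all $i\in I$. Since $t^{m_j}=1$ for $j\notin I$, this says that
\begin{equation}\label{eq:G}
G_\lambda(t)\prod_{i\in I}(1-t^{m_i})=G(t^{m_1},\ldots,t^{m_n}).
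\end{equation}

It remains to compare $J_\lambda$ with $\Omega_\lambda^\HLV$. Put
\[
\phi_0(y)=\prod_{i=1}^g(1-\sigma_i^{-1}y),\qquad\phi_a(y)=\frac{\phi_0(q^{-a}y)}{1-q^{-a}y}\quad(a>0).
\]
These functions have no zeros or poles in the closed unit disc. By the definitions, a cell contributes $\phi_a(t^l)/\phi_a(t^{l+1})$ to $J_\lambda/\Omega_\lambda^\HLV$. If $a=0$ it also contributes $(1-t^{l+1})/(1-t^l)$, with the denominator omitted when $l=0$.

Now consider the cells that lie in column $i$ and in rows of length $j\geq i$. They have $a=j-i$, and $l$ runs through the range $m_i+\cdots+m_{j-1}\leq l<m_i+\cdots+m_j$. So the products telescope. With $y_i=t^{m_i}$ we get
\[
\frac{J_\lambda(t)}{\Omega_\lambda^\HLV}=\prod_{i\in I}(1-y_i)\prod_{1\leq i\leq j\leq n}\frac{\phi_{j-i}(y_i\cdots y_{j-1})}{\phi_{j-i}(y_i\cdots y_j)}.
\]
By \eqref{eq:G}, we can take for $f$ the last product multiplied by $G(y)$.
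\end{proof}

\subsection{Holomorphic factors are harmless}
By Theorem \ref{thm:count} and Proposition \ref{prop:holomorphic}, the coefficient of each monomial $x^\br$ in $\Omega_\Sigma$ is meromorphic near the disc $|t|\leq1$. Let $\CR$ be the ring of germs of holomorphic functions along the circle $|t|=1$.

\begin{prop}\label{prop:harmless}
The coefficients of $\Omega_\Sigma/\Omega^\HLV$ belong to $\CR$.
\end{prop}
\begin{proof}
Fix $n$ and discard all terms of degree greater than $n$ in $X_1$. Substitute $X_1=(q-1)(u_1+\cdots+u_n)$. In these degrees the substitution is an isomorphism onto the symmetric polynomials in $u$, and it does not involve $t$. Let $\CS$ be the ring of symmetric functions of $u,X_2,\ldots,X_k$ with coefficients in $\CR$. Write $\Phi=\sum\Phi_\lambda$ for the image of $\Omega^\HLV$. We must show that
\begin{equation}\label{eq:goal}
\sum_\lambda f(t^{m_1},\ldots,t^{m_n})\,\Phi_\lambda\in\Phi\,\CS.
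\end{equation}

By Theorem \ref{thm:polynomial}, the $m$-th term of \eqref{eq:logHLV} becomes $1/(1-t^m)$ times a series in $u_1^m,\ldots,u_n^m$ whose coefficients are polynomial in $t$. The operator $T_I-1$ multiplies each monomial of this series by a multiple of $1-t^m$. So $(T_I-1)\log\Phi$ has coefficients in $\CR$, and therefore so does $T_I\Phi/\Phi$. Now let $\psi\in\CS$. By \eqref{eq:D}, the product of $\Phi^{-1}D_r(\Phi\psi)$ with $\prod_{i<j}(u_i-u_j)$ is a polynomial in $u$ with coefficients in $\CR$. It is antisymmetric, so it is divisible over $\CR$ by $\prod_{i<j}(u_i-u_j)$. Thus each $D_r$ preserves $\Phi\CS$.

By \eqref{eq:HP} the $\Phi_\lambda$ are eigenvectors of the $D_r$. Applying polynomials in these operators to $\Phi$, we obtain
\begin{equation}\label{eq:insert}
\sum_\lambda\Psi(z(\lambda))\,\Phi_\lambda\in\Phi\,\CS\qquad\text{for all symmetric }\Psi\in\CR[z_1,\ldots,z_n].
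\end{equation}

It remains to interpolate $f$ by such a polynomial. By \eqref{eq:z}, the function
\[
\tilde f(z)=f(qz_1/z_2,\ldots,qz_{n-1}/z_n,z_n)
\]
takes the value $f(t^{m_1},\ldots,t^{m_n})$ at $z(\lambda)$. It is holomorphic near $\Gamma_1\times\cdots\times\Gamma_n$, where the $\Gamma_i$ are thin closed annuli around the circles $|z|=q^{i-n}$. These annuli are disjoint; let $\Gamma$ be their union. Extend $\tilde f$ to a symmetric holomorphic function near $\Gamma^n$, equal to zero on the components where two coordinates lie in the same annulus. Put $\Pi(z)=\prod_{i=1}^n\prod_{j=0}^n(z-q^{i-n}t^j)$, and take Hermite's interpolation polynomial
\[
\Psi(z)=\int_{(\partial\Gamma)^n}\tilde f(w)\prod_{i=1}^n\frac{\Pi(w_i)-\Pi(z_i)}{(w_i-z_i)\,\Pi(w_i)}\,\frac{dw_i}{2\pi\sqrt{-1}}.
\]
For $|t|$ close to $1$ the roots of $\Pi$ lie in the interior of $\Gamma$. So $\Psi$ is a symmetric polynomial with coefficients in $\CR$. Every $z_i(\lambda)$ is a root of $\Pi$, so Cauchy's formula gives $\Psi(z(\lambda))=\tilde f(z(\lambda))$. Hence \eqref{eq:insert} implies \eqref{eq:goal}.
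\end{proof}

\begin{thm}\label{thm:indec}
For all $\br$ and $d$ we have $A_{\br,d}=\BH_\br(q,1,\sigma)$.
\end{thm}
\begin{proof}
Put $\Delta_\Sigma(x,t)=A_\Sigma(x,t)-\BH(x;q,t,\sigma)/(1-t)$. Subtracting \eqref{eq:logHLV} from the identity of Proposition \ref{prop:KS} gives
\[
\log\frac{\Omega_\Sigma}{\Omega^\HLV}=\sum_{m\geq1}\frac{\Delta_{\Sigma_m}(x^m,t^m)}{m(q^m-1)}.
\]
The left side has coefficients in $\CR$. In a given rank, the terms with $m>1$ involve only coefficients of $\Delta_{\Sigma_m}$ of smaller rank. By induction on the rank, for all $\Sigma$ at once, the coefficients of $\Delta_\Sigma$ lie in $\CR$. By \eqref{eq:periodic}, the coefficient of $x^\br$ differs by a polynomial from
\[
\frac1{1-t^n}\sum_{d=0}^{n-1}\bigl(A_{\br,-d}-\BH_\br(q,1,\sigma)\bigr)t^d.
\]
The sum has degree less than $n$ and must vanish at all $n$-th roots of unity. So it is zero.
\end{proof}

\section{From indecomposable bundles to connections and character varieties}\label{sec:char}

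\subsection{Connections}
Fix scalars $\xi=(\xi_{i,j})$ in the base field. A \emph{$\xi$-connection} on a parabolic bundle $E$ is a connection $\nabla:E\to E\otimes\omega(S)$ whose residue at $s_i$ preserves the flag and acts on its $j$-th quotient by $\xi_{i,j}$. Put
\[
\deg_\xi E=\deg E+\sum_{i,j}r_{i,j}(E)\,\xi_{i,j},
\]
regarded as an element of the field. The following is a form of the criterion of Weil and Atiyah \cite{Ati}; see \cite{CB} for the parabolic case.

\begin{lem}\label{lem:weil}
\leavevmode
\begin{enumerate}
\item[(i)] If $E$ has a $\xi$-connection, then $\deg_\xi E'=0$ for every invariant subbundle $E'$, and for every direct summand $E'$ of the parabolic bundle $E$.
\item[(ii)] Over $\BF_q$, an absolutely indecomposable $E$ with $\deg_\xi E=0$ has exactly $q^{\delta/2}|\Aut E|/(q-1)$ $\xi$-connections, where $\delta$ is given by \eqref{eq:delta}.
\end{enumerate}
\end{lem}
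\begin{proof}
(i) In both cases $E'$ inherits a $\xi$-connection, by restriction or by projection. Apply the residue theorem to $\nabla y/y$, where $y$ is a nonzero rational section of $\det E'$.

(ii) Let $\PEnd\,E$ be the sheaf of flag-preserving endomorphisms. Locally $\xi$-connections exist: near $s_i$, take $d+\operatorname{diag}(\xi_{i,j})\,dz/z$ in a frame that splits the flag. Two of them differ by a logarithmic form whose residues vanish on the quotients of the flags. The trace pairing identifies the sheaf of such forms with $(\PEnd\,E)^\vee\otimes\omega$. By Serre duality, the obstruction to gluing local $\xi$-connections $\nabla_\alpha$ is the linear form
\[
\End E\to H^1(\omega)=\BF_q,\qquad\theta\mapsto\bigl[\Tr(\theta(\nabla_\alpha-\nabla_\beta))\bigr].
\]
If $\theta$ is nilpotent, choose the frames to be adapted also to the subbundles $\Ker\theta^j$. Then the $\nabla_\alpha$ preserve these subbundles, and the traces vanish. For $\theta=1$ we get the obstruction for $\det E$, which is $\pm\deg_\xi E=0$ by the computation in (i). Every endomorphism of $E$ is a scalar plus a nilpotent, so the obstruction is zero.

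Write $h^i=\dim H^i(\PEnd\,E)$. The $\xi$-connections form an affine space of dimension $h^1$, and $|\Aut E|=(q-1)q^{h^0-1}$. By Riemann--Roch,
\[
h^1-h^0+1=(g-1)n^2+\sum_i\sum_{j<j'}r_{i,j}r_{i,j'}+1=\delta/2.\qedhere
\]
\end{proof}

\subsection{The de Rham moduli space}
Now let $\Sigma$ be a complex curve. Let the semisimple class $C_i\subset\GL_n(\BC)$ have distinct eigenvalues $v_{i,j}$ with multiplicities $r_{i,j}$. Write $\br'<\br$ if $0\leq r'_{i,j}\leq r_{i,j}$ and all the sums $\sum_jr'_{i,j}$ equal one number $n'$ with $0<n'<n$.

\begin{defn}[\cite{HLV}]
The classes $C_1,\ldots,C_k$ are \emph{generic} if $\prod v_{i,j}^{r_{i,j}}=1$ and $\prod v_{i,j}^{r'_{i,j}}\neq1$ for all $\br'<\br$.
\end{defn}

Assume this, and choose $\xi_{i,j}$ with $v_{i,j}=\exp(-2\pi\sqrt{-1}\,\xi_{i,j})$. Then $d=-\sum r_{i,j}\xi_{i,j}$ is an integer, and
\begin{equation}\label{eq:generic}
d'+\sum r'_{i,j}\xi_{i,j}\neq0\qquad\text{for all $\br'<\br$ and $d'\in\BZ$}.
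\end{equation}
In particular $d$ and the $r_{i,j}$ have no common factor, so stability and semistability agree for general parabolic weights. By Lemma \ref{lem:weil}(i), a $\xi$-connection with jumps $\br$ and degree $d$ has no proper nonzero invariant subbundle. So it is stable for any weights, and its automorphisms are scalars. Let $\CM_\DR$ be the moduli space of these connections.

\begin{thm}[\cite{Kom}; see also \cite{IS}]\label{thm:deRham}
The space $\CM_\DR$ is a smooth quasi-projective variety, empty or of dimension $\delta$. The monodromy map is an analytic isomorphism from $\CM_\DR$ to $\CM$. The mixed Hodge structure on $H^i(\CM_\DR)$ is pure of weight $i$ for every $i$.
\end{thm}

The purity comes from the $\BC^*$-equivariant degeneration of connections to Higgs fields, and involves no counting.

\subsection{Poincar\'e polynomials}

\begin{thm}\label{thm:main}
Let $C_1,\ldots,C_k\subset\GL_n(\BC)$ be generic semisimple classes with multiplicities $\br$. In every genus $g$, the character variety $\CM$ satisfies\footnote{In the arXiv version of \cite{MelP} the last argument of $\BH$ is printed as $-q^{1/2}$, and the constant term of the dimension as $-2$. The case $n=1$ shows that these are misprints.}
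\[
\sum_i(-1)^iq^{i/2}\dim H^i(\CM,\BC)=q^{\delta/2}\,\BH_\br(q^{-1},1,q^{-1/2},\ldots,q^{-1/2}).
\]
\end{thm}
\begin{proof}
Choose a finitely generated ring $R\subset\BC$ that contains the $\xi_{i,j}$ and over which $\Sigma$ has a smooth projective model with disjoint sections $s_i$. Let $\mathfrak C$ be the stack over $R$ of balanced parabolic bundles with jumps $\br$ and degree $d$, equipped with a $\xi$-connection. It is of finite type.

Over $\BC$ the word ``balanced'' is superfluous. Indeed, a connection induces an $\CO$-linear map $E'\to(E/E')\otimes\omega(S)$ for every subbundle $E'$, so the subbundle of Lemma \ref{lem:balanced} would be invariant. Hence $\mathfrak C_\BC$ is a $\mathbb G_m$-gerbe over $\CM_\DR$. After enlarging $R$, the stack $\mathfrak C$ is a $\mathbb G_m$-gerbe over a model of $\CM_\DR$.

The slope of a direct summand of a balanced bundle of rank $n$ and degree $d$ is within $n\kappa$ of $d/n$. So only finitely many of the numbers \eqref{eq:generic} can arise from such summands, in any characteristic. Adjoin their inverses to $R$, and let $\BF_q$ be the residue field of $R$ at a closed point. By Lemma \ref{lem:weil}(i), the parabolic bundle underlying any object of $\mathfrak C(\BF_q)$ is absolutely indecomposable. Conversely, every absolutely indecomposable bundle with jumps $\br$ and degree $d$ is balanced. By Lemma \ref{lem:weil}(ii) it contributes $q^{\delta/2}/(q-1)$ to the mass of $\mathfrak C(\BF_q)$. This mass equals $|\CM_\DR(\BF_q)|/(q-1)$, because $\mathbb G_m$-gerbes over a finite field are trivial. The same holds over every extension of $\BF_q$, so Theorem \ref{thm:indec} gives
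\begin{equation}\label{eq:points}
|\CM_\DR(\BF_{q^m})|=q^{m\delta/2}\,\BH_\br(q^m,1,\sigma^m)\qquad(m\geq1).
\end{equation}

Take the closed point general enough that a normal crossings compactification of $\CM_\DR$ has good reduction there. Then the compactly supported $\ell$-adic cohomology of the reduction has the same dimensions and weights as $H^*_c(\CM_\DR,\BC)$; see \cite{Del}. By Theorem \ref{thm:deRham} and Poincar\'e duality, the Frobenius eigenvalues on $H^i_c$ have absolute value $q^{i/2}$.

By the trace formula, both sides of \eqref{eq:points} are finite linear combinations of the sequences $m\mapsto\alpha^m$ with $\alpha\in\BC^*$, and these sequences are linearly independent. Add up the coefficients of those with $|\alpha|=q^{i/2}$. Since $|\sigma_j|=q^{1/2}$, we obtain an identity in a variable $u$:
\[
\sum_i(-1)^iu^i\dim H^i_c(\CM_\DR,\BC)=u^\delta\,\BH_\br(u^2,1,u,\ldots,u).
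\]
Finally, $H^i(\CM,\BC)=H^i(\CM_\DR,\BC)$ is dual to $H_c^{2\delta-i}(\CM_\DR,\BC)$. Replacing $u$ by $u^{-1}$ and multiplying by $u^{2\delta}$ gives the theorem, with $u^2$ in the role of the variable $q$.
\end{proof}

\begin{rem}
The same formula holds for the moduli spaces of stable parabolic Higgs bundles with generic weights that are considered in \cite{MelP}. Add a constant to the weights at one marked point so that the parabolic degree vanishes. The exponentials of the weights are then the eigenvalues of generic classes, and Simpson's correspondence \cite{Sim} identifies the Higgs moduli space with their character variety.
\end{rem}

\end{document}
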